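\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\LIM}{LIM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Einstein relation for reversible diffusions\\ without regeneration times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gantert, Mathieu and Piatnitski that
mobility equals diffusivity for a reversible diffusion in a uniformly elliptic
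random environment with finite range of dependence. The coefficients need only
be measurable. The renewal structure of earlier proofs is replaced by one
inequality, which bounds time averages of the environment seen from the
perturbed particle in terms of static averages, uniformly in the force. The same
inequality gives the existence of the effective drift.
\end{abstract}

\section{Introduction}

A particle that diffuses reversibly in a stationary random medium looks, from
far away, like a Brownian motion. The covariance $\Sigma$ of this Brownian motion
is the \emph{effective diffusivity}. If a constant force $\la e_1$ is switched on,
the particle acquires an asymptotic velocity $\ell(\la)$, whose derivative at
$\la=0$ is the \emph{mobility}. The Einstein relation asserts that the mobility
is $\Sigma e_1$.

J.~Lebowitz and H.~Rost \cite{LR} established a version of this relation on the
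critical time scale $\la^{-2}$, where drift and fluctuations have the same size.
The velocity $\ell(\la)$, however, is defined by sending time to infinity first.
Over such long times the particle could spend most of its time in the rare parts
of the medium where homogenization has not yet set in. The difficulty is to
exclude this.

For environments with finite range of dependence, L.~Shen \cite{Shen} proved that
$\ell(\la)$ exists by constructing regeneration times. N.~Gantert, P.~Mathieu and
A.~Piatnitski \cite{GMP} then proved the Einstein relation, by adapting this
construction so that the regeneration times have size $\la^{-2}$. A second proof,
through steady states, is given in \cite{MP}, and the lattice analogue is treated
in \cite{GGN}. Recently A.~Bou-Rabee and R.~Xu \cite{BX} obtained an algebraic
rate of convergence for Lipschitz coefficients. All these proofs rest on a renewal
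structure controlled uniformly in $\la$.

We prove the theorem of \cite{GMP}, including its extension to measurable
coefficients, without a renewal structure. Measure lengths in units of $\la^{-1}$
and consider a slab of unit width orthogonal to $e_1$. Stop the particle at a
fixed distance before the slab. Its past is then independent of the environment
around the slab and beyond it. Its future occupation density in the slab does
depend on that environment, but it is bounded by a \emph{deterministic} integrable
kernel. So the particle cannot favour rare environments in the slab by more than
a constant factor. Since only $O(t)$ slabs are reached by time $t$, rare
environments take up a small fraction of the time.

Several ideas have precedents. The critical scale comes from \cite{LR}. The
rescaling, the time change and the appeal to Aronson's bounds are as in
\cite{GMP}, and the resolvent of Section~\ref{sec:hom} is a whole-space version
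of the one in \cite{BX}. Transience is derived from a spectral gap in an
exponentially weighted space, as in \cite{Shen}. Splitting a Green function at a
hitting time in order to use independence goes back to Kalikow \cite{Kal}. At
fixed drift, invariant measures that are absolutely continuous on half-spaces
were used by Rassoul-Agha \cite{RA}; see also \cite{KK}. For a one-dimensional
model, Faggionato, Gantert and Salvi \cite{FGS} obtained the Einstein relation
from a bound on the steady state density that is uniform in the bias. What we add
is the uniform inequality of Proposition~\ref{prop:dec}, valid in every dimension,
and the observation that it suffices.

Section~\ref{sec:model} describes the model. The three steps of the proof are
homogenization on the critical scale (Section~\ref{sec:hom}), a Green function
bound (Section~\ref{sec:apriori}) and the decoupling inequality
(Section~\ref{sec:dec}). They are put together in Section~\ref{sec:proof}.
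Section~\ref{sec:exist} shows that $\ell(\la)$ exists, so that no result of
\cite{Shen} or \cite{GMP} is needed. Apart from textbook material, we quote only
Aronson's heat kernel bounds and the classical homogenization theorem at zero force.

\section{Model and statement of the theorem}\label{sec:model}

\subsection{Diffusions in a random environment}

Let $\R^d$ act on a probability space $(\Omega,\mathcal A,\Q)$ through a jointly
measurable map $(x,\om)\mapsto x.\om$. Let $V$ and $a$ be measurable functions on
$\Omega$, with values in $\R$ and in the symmetric $d\times d$ matrices respectively.

\medskip\noindent
\textbf{Assumption 1:} $\Q$ is invariant and ergodic under the action.

\medskip\noindent
\textbf{Assumption 2:} $V$ is bounded, and $\kappa I\le a\le\kappa^{-1}I$ for
some $\kappa>0$.

\medskip\noindent
\textbf{Assumption 3:} there is $R$ such that the restrictions of the field
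$x\mapsto(a,V)(x.\om)$ to two Borel sets at distance greater than $R$ are independent.

\medskip
These are the hypotheses of \cite{GMP} without smoothness. Constants $c,C>0$
depend only on $d$, $\kappa$, $\|V\|_\infty$ and $R$, and may change from line to
line. In particular they never depend on $\la$ or $\om$. Put
\[
\rho=e^{-2V},\qquad A=\rho\,a,\qquad \rho^\om(x)=\rho(x.\om),\qquad A^\om(x)=A(x.\om).
\]
The unperturbed diffusion has generator
$\mathcal L^\om=(2\rho^\om)^{-1}\dv(A^\om\nabla\,\cdot\,)$.

\subsection{Perturbed diffusions}

Fix a unit vector $e_1$ and write $x_1=e_1\cdot x$. For $\la\in[0,1]$, let $X$ be
the diffusion with generator
\[
\mathcal L^{\la,\om}f=\mathcal L^\om f+\la\, a(x.\om)e_1\cdot\nabla f
=\frac{e^{-2\la x_1}}{2\rho^\om}\,\dv\big(e^{2\la x_1}A^\om\nabla f\big).
\]
Its Dirichlet form is $\frac12\int \nabla f\cdot A^\om\nabla f\,e^{2\la x_1}dx$ on
$L^2(\rho^\om e^{2\la x_1}dx)$. For smooth coefficients, $X$ solves the usual
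stochastic differential equation. In general, $\rho^\om\mathcal L^{\la,\om}$
generates a conservative Feller diffusion with a continuous transition density
\cite{Ar,St}, and $X$ is obtained from it by a time change \cite[Chapter~6]{FOT}.
Thus $X$ is a continuous strong Markov process, defined from every starting point.
As usual, it is \emph{local}: the law of $X$ stopped on leaving an open set is a
measurable function of the coefficients in that set.

We write $\EE_0^\la$ for the annealed expectation, in which $\om$ has law $\Q$ and
$X(0)=0$.

\begin{definition}
The \emph{effective drift} is
$\ell(\la)=\lim_{t\to\infty}t^{-1}\,\EE^\la_0[X(t)]$ for $\la\in(0,1]$, and $\ell(0)=0$.
\end{definition}

\subsection{Effective diffusivity}

\begin{definition}
The \emph{effective diffusivity} is the symmetric matrix $\Sigma$ such that
$e\cdot\Sigma e=\lim_{t\to\infty}t^{-1}\,\EE_0^0[(e\cdot X(t))^2]$ for all $e\in\R^d$.
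\end{definition}

The following classical theorem concerns the unperturbed operator, and requires
only Assumptions 1 and 2. For $\la>0$ let $A_\la(x)=A^\om(x/\la)$ and
$\rho_\la(x)=\rho^\om(x/\la)$, and let $\bar\rho=\int\rho\,d\Q$.

\begin{theorem}[Homogenization]\label{thm:classical}
There is a constant symmetric matrix $\bar A$, with $cI\le\bar A\le CI$, for which
the following holds.
\begin{itemize}
\item[(a)] For $\Q$-almost every $\om$ and every sequence $\la\to0$: if
$u_\la\rightharpoonup u$ in $H^1_{\rm loc}(\R^d)$ and $\dv(A_\la\nabla u_\la)$ is
bounded in $L^2_{\rm loc}$, then $A_\la\nabla u_\la\rightharpoonup\bar A\nabla u$
in $L^2_{\rm loc}$.
\item[(b)] The effective diffusivity exists and equals $\bar A/\bar\rho$.
\end{itemize}
\end{theorem}

Part (a) is the theorem of Kozlov and Papanicolaou--Varadhan, in the form known as
convergence of arbitrary solutions; see \cite[Chapters 5 and 7]{JKO}, and recall
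that $L^2$ embeds compactly in $H^{-1}$ on a ball. For part (b), see \cite{DFGW}
and, for measurable coefficients, \cite{Lej}.

\subsection{The Einstein relation}

\begin{theorem}\label{thm:main}
Under Assumptions 1--3, the effective drift $\ell(\la)$ exists for every
$\la\in(0,1]$, and
\[
\lim_{\la\to0}\frac{\ell(\la)}{\la}=\Sigma e_1 .
\]
\end{theorem}

From now on $\la\in(0,1]$, and we work with the rescaled process
$Z(t)=\la X(t/\la^2)$. Its generator is $\rho_\la^{-1}M$, where
\[
Mf=\tfrac12\dv(A_\la\nabla f)+e_1\cdot A_\la\nabla f
=\tfrac12e^{-2x_1}\dv\big(e^{2x_1}A_\la\nabla f\big).
\]
We drop $\la$ from the notation for laws: $P_x^\om$ is the law of $Z$ started at
$x$, and $\PP=\int P_0^\om\,d\Q$. The expectations are $E_x^\om$ and $\EE$. Thus
\begin{equation}\label{eq:scale}
\frac{\ell(\la)}{\la}=\lim_{t\to\infty}\frac{\EE[Z(t)]}{t}.
\end{equation}
Let $\tau_x\om=(x/\la).\om$. The law of $Z-x$ under $P^\om_x$ is $P_0^{\tau_x\om}$,
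and $\om_s=\tau_{Z(s)}\om$ is the environment seen from the particle. The rescaled
coefficients have range of dependence $\la R\le R$. Finally, for $L\in\R$, let
$T_L$ be the hitting time of the hyperplane $\{x_1=L\}$.

\section{Homogenization on the critical scale}\label{sec:hom}

Consider the quenched mean displacement at an independent exponential time,
\[
w_\la(\om)=\int_0^\infty e^{-t}\,E_0^\om[Z(t)]\,dt .
\]
The moment bound \eqref{eq:moment} of the next section gives $|w_\la|\le C$.

\begin{proposition}\label{prop:hom}
As $\la\to0$, we have $\int|w_\la-\Sigma e_1|\,d\Q\to0$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$, and set $f(x)=e\cdot x$ and
\[
u_\la(x)=\int_0^\infty e^{-t}E_x^\om[f(Z(t))]\,dt=f(x)+e\cdot w_\la(\tau_x\om).
\]
This function is a weak solution of the resolvent equation
\begin{equation}\label{eq:res}
\tfrac12\dv(A_\la\nabla u_\la)+e_1\cdot A_\la\nabla u_\la=\rho_\la\,(u_\la-f)
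\qquad\text{in }\R^d,
\end{equation}
and it is bounded in $H^1_{\rm loc}$ uniformly in $\la$. Indeed, with
$f\one_{\{|x|\le N\}}$ in place of $f$, equation \eqref{eq:res} is the definition
of the resolvent of the Dirichlet form. The corresponding solutions $u$ are locally
bounded by \eqref{eq:moment}, uniformly in $N$ and $\la$. Testing with $\zeta^2u$,
for a cutoff function $\zeta$, gives
\[
\int\zeta^2|\nabla u|^2\le C\int(\zeta^2+|\nabla\zeta|^2)(u^2+f^2),
\]
and both claims follow on letting $N\to\infty$.

Fix $\om$ for which Theorem~\ref{thm:classical}(a) holds and
$\rho_\la\rightharpoonup\bar\rho$ in $L^2_{\rm loc}$. By the ergodic theorem,
almost every $\om$ qualifies. Any sequence $\la\to0$ has a subsequence along which
$u_\la$ converges to some $u$, weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$. By \eqref{eq:res}, $\dv(A_\la\nabla u_\la)$ is bounded in
$L^2_{\rm loc}$, so $A_\la\nabla u_\la\rightharpoonup\bar\rho\,\Sigma\nabla u$.
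Passing to the limit in \eqref{eq:res}, we find that the bounded function
$h=u-f-e\cdot\Sigma e_1$ satisfies
\[
\tfrac12\dv(\Sigma\nabla h)+\Sigma e_1\cdot\nabla h-h=0 .
\]
The symbol of this constant coefficient operator has real part at most $-1$, so
$h=0$ by Fourier transform. Hence, almost surely,
\[
\int_{[0,1]^d}\big|e\cdot w_\la(\tau_x\om)-e\cdot\Sigma e_1\big|\,dx\longrightarrow0
\qquad(\la\to0).
\]
Integrate over $\om$, and use bounded convergence and the invariance of $\Q$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

The bounds of this section hold in every environment and use only Assumption 2.

\begin{lemma}\label{lem:apriori}
There is a function $g\ge0$ on $\R^d$, independent of $\la$ and $\om$, with
$\int g\le C$, such that for all $x\in\R^d$, all $t,K>0$ and all measurable $f\ge0$,
\begin{align}
E_x^\om\Big[\sup_{s\le t}|Z(s)-x|^2\Big]&\le C(1+t)^2,\label{eq:moment}\\
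E_x^\om\Big[\int_0^\infty f(Z(s))\,ds\Big]&\le\int e^{y_1-x_1}\,g(y-x)\,f(y)\,dy,
\label{eq:green}\\
P_0^\om[T_{-K}<\infty]&\le Ce^{-K}.\label{eq:back}
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be the diffusion generated by $M$. Then $Z$ is $Y$ run with the inverse of
the clock $\int_0^t\rho_\la(Y(s))\,ds$. Since $c\le\rho_\la\le C$, it is enough to
prove the three bounds for $Y$. The operator $M$ is uniformly elliptic, in
divergence form, with a bounded first order coefficient. Aronson's theorem
\cite[Theorem~7]{Ar} says that its transition density satisfies
\begin{equation}\label{eq:aronson}
c\,t^{-d/2}e^{-C|x-y|^2/t}\le q_t(x,y)\le C\,t^{-d/2}e^{-c|x-y|^2/t},
\qquad 0<t\le1 .
\end{equation}
(The lower bound is used only in Remark~\ref{rem:det}.)

\smallskip\noindent\emph{Proof of \eqref{eq:moment}.}
By \eqref{eq:aronson}, $E^\om_x|Y(t)-Y(s)|^4\le C|t-s|^2$ for $s,t\le1$.
Kolmogorov's criterion gives \eqref{eq:moment} for $t\le1$. The Markov property
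and Minkowski's inequality extend it to all $t$.

\smallskip\noindent\emph{Proof of \eqref{eq:green}.}
The operator $M$ is self-adjoint in $L^2(e^{2x_1}dx)$. For $\phi\in C_c^\infty$
and $\psi=e^{x_1}\phi$,
\[
\int|\nabla\phi|^2e^{2x_1}dx=\int|\nabla\psi-\psi e_1|^2dx
=\int\big(|\nabla\psi|^2+\psi^2\big)dx\ge\int\phi^2e^{2x_1}dx .
\]
So $-M\ge\gamma$ for a constant $\gamma\ge c$. It follows that
\[
k_t(x,y)=e^{x_1-y_1}q_t(x,y)=\sqrt{q_t(x,y)\,q_t(y,x)}
\]
is the kernel of a symmetric semigroup on $L^2(dx)$, of norm at most $e^{-\gamma t}$.
The second expression shows that $k_t$ obeys the upper bound in \eqref{eq:aronson}.
For $t\ge1$ we therefore have
\[
k_t(x,y)\le\|k_{1/2}(x,\cdot)\|_2\;e^{-\gamma(t-1)}\;\|k_{1/2}(\cdot,y)\|_2
\le Ce^{-\gamma t}.
\]
This gives the first of the following two bounds, which hold for all $t>0$:
\[
k_t(x,y)\le Ct^{-d/2}e^{-\gamma t/2},\qquad
k_t(x,y)\le Ct^{-d/2}e^{Ct-c|x-y|^2/t}.
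\]
The second comes from convolving the Gaussian bound at time $t/\lceil t\rceil$
with itself $\lceil t\rceil$ times. A geometric mean of the two, with a small
enough weight on the second, yields
$k_t(x,y)\le Ct^{-d/2}e^{-ct-c|x-y|^2/t}$. So \eqref{eq:green} holds with
\[
g(z)=C\int_0^\infty t^{-d/2}e^{-ct-c|z|^2/t}\,dt,
\qquad\text{and}\qquad \int g=C\int_0^\infty e^{-ct}dt\le C .
\]

\smallskip\noindent\emph{Proof of \eqref{eq:back}.}
By \eqref{eq:aronson}, $P_x^\om[|Y(t)-x|\le1]\ge\frac12$ for $t\le c$. So, after
hitting $\{y_1=-K\}$, the process spends an expected time at least $c/2$ in
$\{y_1\le1-K\}$. By \eqref{eq:green}, the total expected time spent there,
starting from $0$, is at most $Ce^{-K}$.
\end{proof}

\section{Decoupling}\label{sec:dec}

The next proposition takes the place of the renewal structure. The essential point
is that its constant does not depend on $\la$.

\begin{proposition}\label{prop:dec}
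Let $H$ be a measurable function of the path $Z$, scalar or vector valued, such that
$E_0^\om[|H|^2]\le1$ for all $\om$. Let $F(\om)=|E_0^\om[H]|$. Then
\begin{equation}\label{eq:dec}
\limsup_{t\to\infty}\frac1t\int_0^t\EE[F(\om_s)]\,ds\le C\Big(\int F\,d\Q\Big)^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
We first make $F$ depend on a half-space only. Fix $K>0$. By \eqref{eq:back} and
the Cauchy--Schwarz inequality,
$|E_0^\om[H;\,T_{-K}<\infty]|\le\varepsilon:=Ce^{-K/2}$. Therefore
\[
F_K(\om)=\Big(\big|E_0^\om[H;\,T_{-K}=\infty]\big|-\varepsilon\Big)^+
\qquad\text{satisfies}\qquad F_K\le F\le F_K+2\varepsilon .
\]
By locality, $F_K(\tau_y\om)$ depends only on the rescaled coefficients in
$\{z_1>y_1-K\}$.

Let $r=K+R+1$. For integers $n\ge1$, consider the slabs
$S_n=\{y:\,n+r\le y_1<n+r+1\}$. The process cannot enter $S_n$ before time $T_n$.
The strong Markov property at $T_n$ and \eqref{eq:green} give
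\[
E_0^\om\int_0^tF_K(\om_s)\one_{\{Z(s)\in S_n\}}\,ds
\le e^{r+1}\int_{S_n}E_0^\om\big[g(y-Z(T_n));\,T_n\le t\big]\;F_K(\tau_y\om)\,dy .
\]
Fix $y\in S_n$ and look at the two factors in the last integrand. The first depends
only on the coefficients in $\{z_1<n\}$, and the second only on those in
$\{z_1>n+R+1\}$. They are thus independent under $\Q$, and the second has mean
$\int F_K\,d\Q\le\int F\,d\Q$. Integrating over $\om$ and then over $y$, we obtain
\[
\EE\int_0^tF_K(\om_s)\one_{\{Z(s)\in S_n\}}\,ds\le Ce^K\,\PP[T_n\le t]\int F\,d\Q .
\]
Now sum over $n$. By \eqref{eq:moment},
\[
\sum_{n\ge1}\PP[T_n\le t]\le\EE\Big[\sup_{s\le t}|Z(s)|\Big]\le C(1+t).
\]
The slabs cover everything except the half-space $\{y_1<r+1\}$. By
\eqref{eq:green}, the total expected time spent in this half-space is at most
$Ce^K$. Since $F_K\le1$, we conclude that
\[
\int_0^t\EE[F(\om_s)]\,ds\le Ce^K(1+t)\int F\,d\Q+Ce^K+Ce^{-K/2}\,t .
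\]
Divide by $t$, let $t\to\infty$, and optimize over $K>0$, recalling that
$\int F\,d\Q\le1$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

Let $m(t)=\EE[Z(t)]$. The limit \eqref{eq:scale} exists by
Proposition~\ref{prop:exist} below. By the Markov property,
$\EE[w_\la(\om_s)]=\int_0^\infty e^{-h}(m(s+h)-m(s))\,dh$. Hence
\[
\frac1t\int_0^t\EE[w_\la(\om_s)]\,ds
=\int_0^\infty e^{-h}\int_0^h\frac{m(t+s)-m(s)}{t}\,ds\,dh
\;\xrightarrow[t\to\infty]{}\;\frac{\ell(\la)}{\la},
\]
where dominated convergence applies because $|m(t)|\le C(1+t)$. Take
\[
H=c\Big(\int_0^\infty e^{-h}Z(h)\,dh-\Sigma e_1\Big).
\]
By \eqref{eq:moment}, $E_0^\om[|H|^2]\le1$ if $c$ is small enough, and
$F=c\,|w_\la-\Sigma e_1|$. Proposition~\ref{prop:dec} gives
\[
\Big|\frac{\ell(\la)}{\la}-\Sigma e_1\Big|
\le\limsup_{t\to\infty}\frac1t\int_0^t\EE\big|w_\la(\om_s)-\Sigma e_1\big|\,ds
\le C\Big(\int|w_\la-\Sigma e_1|\,d\Q\Big)^{1/3}.
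\]
By Proposition~\ref{prop:hom}, the right-hand side tends to $0$ with $\la$. \qed

\section{Existence of the effective drift}\label{sec:exist}

In \cite{Shen,GMP} the existence of $\ell(\la)$ is obtained from regeneration
times. Here we deduce it from Proposition~\ref{prop:dec}, by a classical argument
of ergodic theory \cite{RN,GK}. Throughout this section $\la$ is fixed.

\begin{proposition}\label{prop:exist}
As $t\to\infty$, $Z(t)/t$ converges $\PP$-almost surely and in $L^1(\PP)$.
\end{proposition}

\begin{proof}
On the space of continuous paths issued from $0$, let
$\theta_sZ=Z(s+\cdot)-Z(s)$. Fix a Banach limit $\LIM$, and for Borel sets $B$ of
paths define
\[
\nu(B)=\LIM_{n\to\infty}\ \frac1n\int_0^n\PP[\theta_sZ\in B]\,ds .
\]
Then $\nu$ is finitely additive, has total mass $1$, and is invariant under
$\theta_1$. Since $\PP[\theta_sZ\in B]=\EE[P_0^{\om_s}[B]]$,
Proposition~\ref{prop:dec} with $H=\one_B$ gives
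\[
\nu(B)\le C\,\PP[B]^{1/3}.
\]
In particular $\nu(B_k)\to0$ whenever $B_k\downarrow\emptyset$, so $\nu$ is a
probability measure.

Let $D=\sup_{s\le1}|Z(s)|$. By \eqref{eq:moment}, $\EE[D\circ\theta_s]\le C$ for
all $s$. Hence $\int(D\wedge N)\,d\nu\le C$ for all $N$, and $D\in L^1(\nu)$.
Birkhoff's theorem shows that, $\nu$-almost surely,
$Z(n)/n=\frac1n\sum_{k<n}Z(1)\circ\theta_k$ converges and $D\circ\theta_n/n\to0$.
So the event $B_*=\{Z(t)/t\text{ converges}\}$ has $\nu(B_*)=1$. But $B_*$ is
invariant under every $\theta_s$, so $\nu(B_*)=\PP[B_*]$ by the definition of $\nu$.
Convergence in $L^1(\PP)$ follows, because $(Z(t)/t)_{t\ge1}$ is bounded in
$L^2(\PP)$ by \eqref{eq:moment}.
\end{proof}

\begin{remark}\label{rem:det}
Theorem~\ref{thm:main} is now proved. Although we did not need it, the almost sure
limit is deterministic, so that $X(t)/t\to\ell(\la)$ almost surely, as in
\cite{Shen,GMP}. To see this, let $B$ be invariant under every $\theta_s$, with
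$\PP[B]>0$. We show that $\PP[B]=1$.

By \eqref{eq:back}, we can choose $K$ so that $G(\om)=P_0^\om[B,\,T_{-K}=\infty]$
has positive mean. Let $r=K+R+1$ and $h(x)=P_0^{\tau_x\om}[B]$. The invariance of
$B$, the strong Markov property and the lower bound in \eqref{eq:aronson} give
\[
h(x)=\int q_1(x,y)h(y)\,dy\ge c_K\int_{|z-(r+1)e_1|\le1}G(\tau_{x+z}\om)\,dz ,
\]
with $c_K>0$ independent of $x$ and $\om$. The times $T_n$ are finite by
\eqref{eq:green}. For $x_1=n$, the right-hand side depends only on the coefficients
in $\{y_1>n+R+1\}$, and these are independent of the path up to time $T_n$. Taking
$x=Z(T_n)$, we get
\[
\PP\big[B\bigm|Z(s),\,s\le T_n\big]\ge c_K'\int G\,d\Q>0\qquad\text{for all }n\ge1 .
\]
The left-hand side converges to $\one_B$ almost surely, so $\PP[B]=1$.
\end{remark}

\end{document}
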